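\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{An elementary proof of the continuity of the packing measure of self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{\textbf{Mathematics Subject Classification:} 28A78, 28A80.}}

\begin{abstract}
H.~Qiu proved that the packing measure of a self-similar set, taken in its own dimension, varies continuously over the systems that satisfy the strong separation condition. We give a short proof that starts from the definition of packing measure. An explicit packing, summed as a geometric series, yields Qiu's density inequality under the open set condition. It follows that the packing measure is a locally uniform limit of functions each of which is the maximum of finitely many continuous functions. No covering theorem, density theorem or regularity theorem for the packing premeasure is used.
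\end{abstract}

\section{Introduction}

This note concerns the dependence of the packing measure of a self-similar set on the maps that generate it. We use the definition of Tricot \cite{Tri} and Taylor and Tricot \cite{TT}. All balls $B(x,r)$ are open. A \emph{$\delta$-packing} of $E\subset\R^d$ is a countable disjoint family of balls centered in $E$ whose radii do not exceed $\delta$. Let $P^s_\delta(E)$ be the supremum of $\sum_l(\diam B_l)^s$ over these families $\{B_l\}$. The \emph{packing premeasure} and the \emph{packing measure} are
\[
P^s(E)=\lim_{\delta\downarrow0}P^s_\delta(E),\qquad
\PP^s(E)=\inf\Big\{\sum_{l=1}^\infty P^s(Y_l):E\subset\bigcup_{l=1}^\infty Y_l\Big\}.
\]

Fix $N\ge2$, and let $\f=(f_1,\dots,f_N)$ be an iterated function system (IFS) of contracting similitudes of $\R^d$. Denote their ratios by $r_i$, and put $r_*=\min_i r_i$ and $r^*=\max_i r_i$. Let $K=\bigcup_i f_i(K)$ be the attractor, and define $s>0$ by
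\begin{equation}\label{moran}
\sum_{i=1}^N r_i^s=1.
\end{equation}
The \emph{open set condition} (OSC) holds with a nonempty bounded open set $\OO$ if the sets $f_i(\OO)$ are pairwise disjoint subsets of $\OO$. In that case $K\subset\overline{\OO}$, and $s$ is both the Hausdorff and the packing dimension of $K$; see \cite{Hut,Mat1}. The \emph{strong separation condition} (SSC) holds if the sets $f_i(K)$ are pairwise disjoint.

Let $W_k=\{1,\dots,N\}^k$ and $\Sigma=\{1,\dots,N\}^{\mathbb N}$. For a word $w=i_1\cdots i_k$, write $f_w=f_{i_1}\circ\cdots\circ f_{i_k}$, $r_w=r_{i_1}\cdots r_{i_k}$ and $K_w=f_w(K)$. The cylinder $[w]\subset\Sigma$ consists of the sequences that begin with $w$. The coding map $\pi:\Sigma\to K$ satisfies $\pi(i\omega)=f_i(\pi(\omega))$ and $\pi([w])=K_w$. Let $\mu$ be the product probability measure on $\Sigma$ with $\mu([w])=r_w^s$, and let $\lambda=\mu\circ\pi^{-1}$. Then
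\begin{equation}\label{inv}
\lambda=\sum_{i=1}^N r_i^s\,\lambda\circ f_i^{-1}.
\end{equation}

Now fix a compact set $X\subset\R^d$. Let $M_{SSC}$ be the space of systems of $N$ contracting similitudes that map $X$ into itself and satisfy the SSC, with the distance
\[
D(\f,\g)=\max_{1\le i\le N}\ \sup_{x\in X}|f_i(x)-g_i(x)|.
\]
We write $K(\f)$, $s(\f)$, $\pi_\f$ and so on when the system has to be named. The space $M_{SSC}$ is the union over $\Delta>0$ of the sets
\[
M_\Delta=\{\f\in M_{SSC}:\dist(K_i(\f),K_j(\f))>\Delta\text{ whenever }i\ne j\}.
\]

Olsen \cite{Ols} showed that the Hausdorff measure of $K(\f)$ in dimension $s(\f)$ is continuous on $M_{SSC}$, and asked about the packing measure. Qiu \cite{Qiu} gave the answer.

\begin{theorem}[Qiu]\label{main}
The function $\f\mapsto\PP^{s(\f)}(K(\f))$ is continuous on $M_{SSC}$.
\end{theorem}

Qiu's proof has two parts. The first expresses $\PP^s(K)$ as a supremum of the reciprocal densities $(2r)^s/\lambda(B(x,r))$. It relies on three outside results: the theorem of Feng, Hua and Wen \cite{FHW} that $\PP^s=P^s$ on compact sets of finite premeasure, Mattila's theorem \cite{Mat} that a self-similar set in general position meets spheres in null sets, and the lower density theorem for packing measure \cite{Mat1}. The second part compares the masses that the measures $\lambda(\f)$ and $\lambda(\g)$ of nearby systems give to balls. Density formulas of this kind were also obtained by Mor\'an \cite{Mor}, Olsen \cite{Ols1}, Tricot, and Llorente and Mor\'an; see the account in \cite{LM}. Starting from such a formula, Llorente, Mera and Mor\'an \cite{LMM} approximated $\PP^s(K)$ at an exponential rate by reciprocal densities of discrete measures.

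We simplify both parts. The first is replaced by a direct proof of the following inequality.

\begin{theorem}\label{dens}
Suppose that $\f$ satisfies the OSC with the open set $\OO$. If $x\in K$ and $B(x,r)\subset\OO$, then for every Borel set $E\subset K$,
\[
\PP^s(E)\ge\frac{(2r)^s}{\lambda(B(x,r))}\,\lambda(E).
\]
In particular, $\PP^s(K\cap B(x,r))\ge(2r)^s$.
\end{theorem}

The last assertion is the other main result of \cite{Qiu}. It is equivalent to the first, because $\PP^s|_K$ is known to be a multiple of $\lambda$, so only the proof is new. Filling $K$ with similar copies of one ball is the idea of Mor\'an's tiling principle \cite{Mor}. Here the copies are listed explicitly, and we show that almost all of those near an \emph{arbitrary} set $Y\subset K$ can be recentered in $Y$. This bounds $P^s(Y)$ from below for every $Y$, and the three outside results become unnecessary.

For the second part we maximize over sets of words of length $k$ instead of over balls. The mass of a ball for a discrete measure can jump when $\f$ moves. The weight of a fixed set of words, and the largest radius of a ball that avoids all the other pieces, cannot. Continuity then follows from an estimate for a single system, with no comparison of measures. In that estimate, the enlargement of small balls is the blow-up principle used in \cite{Qiu}, and the replacement of a ball by the pieces it contains is used in \cite{LMM}.

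Section~\ref{sec2} contains the proof of Theorem~\ref{dens}, and Section~\ref{sec3} that of Theorem~\ref{main}.

\section{A density inequality for packing measure of self-similar sets}\label{sec2}

Throughout this section $\f$ satisfies the OSC with the open set $\OO$. We first list the copies of a ball that will form our packing.

\begin{lemma}\label{tile}
Let $B\subset\OO$ be a ball, let $k,n\ge1$, put
\[
V=\{v\in W_k:f_v(\OO)\cap B=\emptyset\},
\]
and let $c\in W_k\setminus V$. As $u$ ranges over the words
\begin{equation}\label{words}
u=wv_1\cdots v_j\qquad(w\in W_n,\ j\ge0,\ v_1,\dots,v_j\in V),
\end{equation}
the balls $f_u(B)$ are pairwise disjoint, and so are the cylinders $[uc]$.
\end{lemma}

\begin{proof}
Take two distinct words $u,u'$ of this form. If neither is a prefix of the other, then $f_u(\OO)\cap f_{u'}(\OO)=\emptyset$ and $[u]\cap[u']=\emptyset$. Otherwise we may assume that $u'$ begins with $uv$ for some $v\in V$. Then $f_{u'}(B)$ lies in $f_u(f_v(\OO))$, which misses $f_u(B)$. Likewise $[u'c]$ lies in $[uv]$, which misses $[uc]$.
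\end{proof}

\begin{proof}[Proof of Theorem~\ref{dens}]
Fix $0<\varepsilon<r/2$ and put $B=B(x,r-\varepsilon)$. Choose $k\ge1$ so that $\diam f_v(\OO)<\varepsilon$ for all $v\in W_k$. Let $V$ be as in Lemma~\ref{tile}, and take $c\in W_k$ with $x\in K_c$. Since $K_v\subset\overline{f_v(\OO)}$ for every $v$, we have $\diam K_c<\varepsilon$, $c\notin V$, and $K_v\subset B(x,r)$ for all $v\in W_k\setminus V$. Thus
\begin{equation}\label{q}
0<q:=\sum_{v\in W_k\setminus V}r_v^s\le\lambda(B(x,r)).
\end{equation}

Let $Y\subset K$ be any set, and let $F_n$ be the union of the cylinders $[w]$, $w\in W_n$, for which $K_w$ meets $Y$. The sets $F_n$ decrease to a closed set $F=F(Y)$ containing $\pi^{-1}(Y)$. Let $U_n$ consist of the words \eqref{words} for which $K_w$ meets $Y$. Then
\[
\sum_{u\in U_n}r_u^s=\mu(F_n)\sum_{j\ge0}(1-q)^j=\frac{\mu(F_n)}{q}.
\]
Call $u\in U_n$ \emph{good} if $K_{uc}$ meets $Y$. For every other $u\in U_n$, the cylinder $[uc]$ lies in $F_n\setminus F$. These cylinders are disjoint and have measures $r_u^sr_c^s$, so
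\begin{equation}\label{good}
\sum_{u\text{ good}}r_u^s\ \ge\ \frac{\mu(F_n)}{q}-\frac{\mu(F_n\setminus F)}{r_c^s}\ \longrightarrow\ \frac{\mu(F)}{q}\qquad(n\to\infty).
\end{equation}

For each good $u$, pick $y_u\in K_{uc}\cap Y$. The point $f_u(x)$ also lies in $K_{uc}$, so $|y_u-f_u(x)|<r_u\varepsilon$ and
\[
B\big(y_u,r_u(r-2\varepsilon)\big)\subset f_u(B).
\]
By Lemma~\ref{tile}, the balls on the left form a packing of $Y$, with radii at most $(r^*)^nr$. Letting $n\to\infty$ and using \eqref{good}, we get $P^s(Y)\ge(2r-4\varepsilon)^s\mu(F)/q$. Now use \eqref{q} and let $\varepsilon\to0$:
\[
P^s(Y)\ge\frac{(2r)^s}{\lambda(B(x,r))}\,\mu(F(Y)).
\]

Finally, let $\{Y_l\}$ be a countable cover of $E$. Intersecting with $K$, we may assume that $Y_l\subset K$. The sets $F(Y_l)$ cover $\pi^{-1}(E)$, so $\sum_l\mu(F(Y_l))\ge\lambda(E)$. Summing the last display over $Y=Y_l$ proves the inequality. The choice $E=K\cap B(x,r)$ gives the last assertion.
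\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec3}

Fix $\Delta>0$. For $\f\in M_\Delta$ and a nonempty set $A\subset W_k$, put
\[
p(A)=\sum_{v\in A}r_v^s,\qquad
\rho(A)=\min\Big\{\frac\Delta2,\ \max_{x\in K}\,\dist\Big(x,\bigcup_{v\in W_k\setminus A}K_v\Big)\Big\},
\]
where $\dist(x,\emptyset)=\infty$. Both numbers are positive. Define
\[
\Phi_k(\f)=\max_{\emptyset\ne A\subset W_k}\frac{(2\rho(A))^s}{p(A)}.
\]

\begin{lemma}\label{cont}
The set $M_\Delta$ is open in $M_{SSC}$, and $r_1,\dots,r_N$, $s$ and $\Phi_k$ are continuous on it.
\end{lemma}

\begin{proof}
For distinct $a,b\in X$ we have $r_i=|f_i(a)-f_i(b)|/|a-b|$, so $r_i$ is continuous. Since $\sum_ir_i^t$ is strictly decreasing in $t$, \eqref{moran} shows that $s$ is continuous. Hence so is $p(A)$.

Let $\eta=\sup_{\omega\in\Sigma}|\pi_\f(\omega)-\pi_\g(\omega)|$. The attractors lie in $X$, so the identity $\pi_\f(i\omega)=f_i(\pi_\f(\omega))$ and its analogue for $\g$ give $\eta\le r^*(\f)\eta+D(\f,\g)$. Thus $\eta\to0$ as $\g\to\f$. On passing from $\f$ to $\g$, every distance $|\pi(\omega)-\pi(\tau)|$ changes by at most $2\eta$, and therefore so do $\dist(K_i,K_j)$ and $\rho(A)$. It follows that $M_\Delta$ is open and that $\Phi_k$ is a maximum of finitely many continuous functions.
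\end{proof}

\begin{lemma}\label{sand}
Let $\f\in M_\Delta$, and suppose that $\theta_k:=\dfrac{2(r^*)^k\diam X}{r_*\Delta}<1$. Then
\[
\Phi_k(\f)\le\PP^s(K)\le(1-\theta_k)^{-s}\,\Phi_k(\f).
\]
\end{lemma}

\begin{proof}
The OSC holds with $\OO=\{y:\dist(y,K)<\Delta/2\}$, because $f_i(\OO)$ is the open $r_i\Delta/2$-neighborhood of $K_i$. Given $A$, some ball $B(x,\rho(A))$ with $x\in K$ misses every $K_v$ with $v\in W_k\setminus A$. This ball lies in $\OO$ and has $\lambda$-measure at most $p(A)$. Theorem~\ref{dens} with $E=K$ now gives the first inequality.

For the second, we claim that
\begin{equation}\label{ball}
(1-\theta_k)^s(2r)^s\le\Phi_k(\f)\,\lambda(B(x,r))\qquad(x\in K,\ 0<r\le\Delta/2).
\end{equation}
Suppose first that $r\ge r_*\Delta/2$, so that $\diam K_v\le\theta_kr<r$ for all $v\in W_k$. The set $A=\{v\in W_k:K_v\subset B(x,r)\}$ is then nonempty, and $p(A)\le\lambda(B(x,r))$. Each remaining $K_v$ has a point outside $B(x,r)$, so its distance from $x$ is at least $(1-\theta_k)r$. Hence $\rho(A)\ge(1-\theta_k)r$, and \eqref{ball} follows.

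If $r<r_*\Delta/2$, choose $i$ with $x\in K_i$. The ball $B'=f_i^{-1}(B(x,r))$ is centered in $K$ and has radius $r/r_i<\Delta/2$. By \eqref{inv}, $\lambda(B(x,r))\ge r_i^s\lambda(B')$, so \eqref{ball} for $B'$ implies \eqref{ball} for $B(x,r)$. Finitely many such enlargements lead to the first case, which proves the claim.

Sum \eqref{ball} over any $\Delta/2$-packing of $K$. Since $\lambda$ is a probability measure, we obtain $(1-\theta_k)^sP^s_{\Delta/2}(K)\le\Phi_k(\f)$. As $\PP^s(K)\le P^s_{\Delta/2}(K)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Given a point of $M_{SSC}$, choose $\Delta$ so that it lies in $M_\Delta$. By Lemma~\ref{cont}, it has a neighborhood in $M_\Delta$ on which $s$ is bounded, $r_*$ is bounded away from $0$ and $r^*$ is bounded away from $1$. On this neighborhood $\theta_k\to0$ uniformly, and Lemma~\ref{sand} gives, for large $k$,
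\[
0\le\log\PP^{s(\f)}(K(\f))-\log\Phi_k(\f)\le-s(\f)\log(1-\theta_k(\f)).
\]
So $\log\PP^{s(\f)}(K(\f))$ is, on this neighborhood, a uniform limit of continuous functions, and is therefore continuous.
\end{proof}

\begin{remark}
The SSC in Theorem~\ref{main} cannot simply be replaced by the OSC, as was conjectured in \cite{Qiu}. On $X=[0,1]$, consider the maps $x\mapsto tx$ and $x\mapsto tx+1-t$. For $0<t<1/2$ the packing measure of the attractor is known to be $(2(1-t)/t)^s$, where $s=\log2/\log(1/t)$; see \cite{Fen,LMM}. This tends to $2$ as $t\uparrow1/2$. At $t=1/2$ the OSC still holds, but $\PP^1([0,1])=1$.
\end{remark}

\end{document}
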